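\documentclass[10pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}

\title{On a short proof of the incidence bound for regular line complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A regular linear line complex consists of the lines in projective three-space on which a nondegenerate alternating form vanishes. Rudnev proved that $n$ such lines make $O(m^{3/4}n^{1/2}+m+n)$ incidences with $m$ points of $\F^3$, provided that $n\leq p^{4/3}$ if the field $\F$ has characteristic $p>0$. We give a short proof, which uses only linear algebra and the counting of roots of polynomials in one variable. It yields the stronger bound $O(\sqrt{mn}\,\min(m,n)^{1/4}+m+n)$ under the weaker condition $\min(m,n)\leq p^2$.
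\end{abstract}
\maketitle

\section{Introduction}

The question of how often one distance can occur among $n$ points goes back to Erd\H os \cite{E}. In three dimensions, Zahl \cite{Za} turned it into a question about intersections of lines taken from linear complexes. To extend Zahl's approach to all fields and to the zero distance, Rudnev \cite{Ru2} proved an incidence theorem for the lines of one complex. The purpose of this note is to prove that theorem from first principles.

\medskip
We let $\F$ be a field of characteristic $p$; if $p=0$, all conditions involving $p$ are void. The constants implicit in $\ll$ and $O(\cdot)$ are absolute. The line in $\P^3$ spanned by $X,Y\in\F^4$ has Pl\"ucker coordinates $P_{ij}=X_iY_j-X_jY_i$. A {\em linear complex} is the set of lines satisfying one linear equation in these coordinates, that is
$$
\Omega(X,Y)=0
$$
for a nonzero alternating form $\Omega$. The complex is {\em regular} if the hyperplane given by this equation is not tangent to the Klein quadric. This means that the Pfaffian of $\Omega$ is nonzero, or that $\Omega$ is nondegenerate.

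Rudnev's result \cite[Theorem 4]{Ru2} reads as follows.

\begin{theorem}\label{t:rud}
Any $m$ points in $\F^3$ and $n\leq p^{4/3}$ lines of a regular linear complex make $O(m^{3/4}n^{1/2}+m+n)$ incidences.
\end{theorem}

The original proof applies the point-plane theorem \cite{Ru} to the pencils of the complex, after a preliminary estimate taken from the line intersection theorems of Guth and Katz \cite{GK} and Koll\'ar \cite{Ko}. It therefore depends on the flecnode polynomial and the theory of ruled surfaces.

Over $\R$, the bound $O(m^{1/2}n^{3/4}+m+n)$ for Legendrian lines, which form a regular complex, is due to Kalia, Sharir, Solomon and Yang \cite{KSSY}. Over general fields the subject has recently been changed by the Szemer\'edi--Trotter theorem of Lewko \cite{Le} and of Miao and Xie \cite{MX}; see also \cite{Yu,TP}. Building on it, Pham, Shen, Tran and Xue \cite{PSTX} obtained the bound $O(m^{1/2}n^{3/4}+m+n)$ for any $n<p^2/6$ lines in $\F^3$, $p\neq2$, with $O(\sqrt n)$ lines in a plane. This offers a second route to Theorem \ref{t:rud}, and indeed to Theorem \ref{t:main} below, once one dualises and disposes of the rich planes. Their proof is long, and uses Lewko's theorem, the joints theorem and Koll\'ar's results on surfaces.

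The argument given here uses no incidence theorem and no theory of surfaces. Its tools have the following origins. Differentiating a polynomial of least degree that vanishes on a set of lines comes from the joints problem \cite{GK0,KSS,Q}; Ellenberg, Solymosi and Zahl \cite{ESZ} applied it to tangencies over arbitrary fields. From \cite{Le,MX} we take the idea of expanding a polynomial along a variable line through a point, so as to relate many incidences to a high order of vanishing. Counting multiple roots with a Wronskian is classical, and a Wronskian also occurs in \cite{PSTX}. Our duality is the Klein correspondence in affine coordinates, used for the same purpose in \cite{Za,Ru2}. What we add is the observation that, for a complex and for its dual, these tools settle the problem in the neighbourhood of a single line.

\medskip
We prove the following statement. It contains Theorem \ref{t:rud}, because $\min(m,n)\leq m$ and $p^{4/3}\leq p^2$.

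\begin{theorem}\label{t:main}
Let $I$ be the number of incidences between $m$ points in $\P^3$ and $n$ lines of a regular linear complex. If $\min(m,n)\leq p^2$, then
\begin{equation}\label{e:main}
I\ll \sqrt{mn}\,\min(m,n)^{1/4}+m+n\,.
\end{equation}
\end{theorem}

A line in $\F^3$ is {\em isotropic} if the form $x^2+y^2+z^2$ vanishes on its direction vector. The same proof covers \cite[Corollary 5]{Ru2}.

\begin{corollary}\label{c:iso}
For $p\neq 2$, the bound \eqref{e:main} also holds for $m$ points and $n$ isotropic lines in $\F^3$, provided that $\min(m,n)\leq p^2$.
\end{corollary}

\begin{remark}
Since \eqref{e:main} is symmetric, $m$ and $n$ may be interchanged in the bound of Theorem \ref{t:rud}, a possibility raised in \cite[Remark 7]{Ru2}. Some condition involving $p$ is necessary: the $p^3$ lines \eqref{e:type} below, taken over $\F_p$, make $p^4$ incidences with the $p^3$ points of $\F_p^3$.
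\end{remark}

\section{Proofs}

Enlarging $\F$ affects neither the incidences nor the nondegeneracy of $\Omega$, so we take $\F$ to be infinite. The first lemma says that a pencil of polynomials cannot have many roots of high multiplicity.

\begin{lemma}\label{l:w}
Let $F,G\in\F[x]$ be not both zero and of degree at most $d<p$, and let $r,t\geq1$. If $(x-u)^r$ divides $F-uG$ for $t$ distinct values of $u\in\F$, then $(t-1)(r-1)\leq 2d$.
\end{lemma}

\begin{proof}
For each of these $u$, the Wronskian
$$
W=F'G-FG'=(F-uG)'\,G-(F-uG)\,G'
$$
is divisible by $(x-u)^{r-1}$. If $F,G$ are linearly independent, their span has a basis of monic polynomials of distinct degrees $i,j<p$. The Wronskian of this basis is a scalar multiple of $W$ and has leading coefficient $i-j\neq0$. Thus $W\neq0$, and $t(r-1)\leq\deg W\leq 2d$.

Otherwise $F,G$ are scalar multiples of one polynomial $H\neq0$ of degree at most $d$. Then $F-uG$ is a nonzero scalar multiple of $H$ for all but at most one $u$, and $(t-1)r\leq d$.
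\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The plan is to write the complex in coordinates, use duality to make the lines no more numerous than the points, and pass to a configuration in which every point and every line has many incidences. Lemma \ref{l:key} then shows that such a configuration needs many lines.

{\em Coordinates.} Let $Q$ be the set of points and $L$ the set of lines. We may assume that each line of $L$ contains a point of $Q$. Choose a point $e_3$ such that the plane $\pi=\{X:\Omega(X,e_3)=0\}$ misses $Q$. No line of $L$ lies in $\pi$, and hence none passes through $e_3$. So some line $e_2e_3$ in $\pi$ misses all the lines of $L$. Complete $e_2,e_3$ to a symplectic basis $e_0,e_1,e_2,e_3$, in which
$$
\Omega(X,Y)=X_0Y_3-X_3Y_0+X_1Y_2-X_2Y_1\,.
$$
Now $Q$ lies in the chart $X_0=1$. A line of $L$ misses $\{X_0=X_1=0\}$, so it is spanned by vectors $(1,0,b,c)$ and $(0,1,a,b')$, and the equation $\Omega=0$ says that $b'=b$. In the chart, the line is therefore
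\begin{equation}\label{e:type}
y=ax+b,\qquad z=bx+c\,.
\end{equation}
We call the lines \eqref{e:type} lines of {\em type I}. A line is of {\em type II} if it has a direction vector of the form $(1,\tau,\tau^2)$.

{\em Duality.} For fixed $(x,y,z)$, the solutions $(a,b,c)$ of \eqref{e:type} form the line through $(0,y,z-xy)$ with direction $(1,-x,x^2)$. Each line of type II arises in this way exactly once. Hence a configuration of $m$ points and $n$ lines of either type has the same incidence graph as a configuration of $n$ points and $m$ lines of the other type.

We prove \eqref{e:main} for both types, and so may assume that $n\leq m$ and $n\leq p^2$. If $p=2$, then $I\leq 4m$. Otherwise, by splitting $L$ into $O(1)$ parts, we may assume that $6n\leq p^2$. The following lemma is proved at the end of the section.

\begin{lemma}\label{l:key}
Let $L$ be a nonempty set of at most $n$ lines in $\F^3$, all of type I or all of type II, where $6n\leq p^2$. Suppose that every line of $L$ contains at least $t\geq1$ points, each of which lies on at least $k\geq3$ lines of $L$. Then
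$$
(k-4)(t-1)\leq 4\sqrt{6n}\,.
$$
\end{lemma}

{\em Counting.} We may assume that $I>16(m+n)$. Set $k=\lceil I/(2m)\rceil$ and $t=\lceil I/(2n)\rceil$, so that $k,t\geq8$. For as long as possible, delete a point lying on fewer than $k$ remaining lines, or a line containing fewer than $t$ remaining points. This destroys at most $(k-1)m+(t-1)n<I$ incidences. So some lines survive, and Lemma \ref{l:key} applies to them:
$$
\frac{I^2}{4mn}\leq kt\leq 4(k-4)(t-1)\leq16\sqrt{6n}\,.
$$
Thus $I\leq13\,m^{1/2}n^{3/4}$, which gives \eqref{e:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:iso}]
Over the algebraic closure, a linear change of variables turns $x^2+y^2+z^2$ into $xz-y^2$. The isotropic lines with direction $(0,0,1)$ make at most $m$ incidences. All the others are of type II, for which \eqref{e:main} was proved above.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:key}]
Let $D$ be the largest integer below $\sqrt{6n}$. Vanishing on a line imposes at most $D+1$ linear conditions on a polynomial of degree at most $D$, and $\binom{D+3}{3}>n(D+1)$. So some nonzero $f\in\F[x,y,z]$ of degree $d\leq D<p$ vanishes on every line of $L$. Choose $f$ with $d$ least. As $1\leq d<p$, some partial derivative of $f$ is a nonzero polynomial. By minimality, there is a line $l\in L$ on which $\nabla f$ does not vanish identically.

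We may take $l$ to be the $x$-axis. Indeed, if $l$ is the line \eqref{e:type}, apply the affine map
$$
(x,y,z)\mapsto(x,\;y-ax-b,\;z-bx-c),
$$
which preserves type I. If $l$ has direction $(1,\sigma,\sigma^2)$, translate it to pass through the origin and apply
$$
(x,y,z)\mapsto(x,\;y-\sigma x,\;z-2\sigma y+\sigma^2x),
$$
which sends $(1,\tau,\tau^2)$ to $(1,\tau-\sigma,(\tau-\sigma)^2)$ and so preserves type II. Now
\begin{equation}\label{e:f}
f=A(x)\,y+B(x)\,z+C(x)\,y^2+(\text{terms divisible by } yz,\ z^2 \text{ or } y^3).
\end{equation}
On $l$ we have $\nabla f=(0,A,B)$, so $A$ and $B$ are not both zero.

Let $(u,0,0)$ be one of the $t$ given points on $l$. With $s=x-u$, the lines of the relevant type through this point are indexed by $\tau\in\F$ and parametrised by
$$
(u+s,\ \tau s,\ -u\tau s)\quad\text{(type I)},\qquad (u+s,\ \tau s,\ \tau^2s)\quad\text{(type II)}.
$$
Substituting into $f$ gives a polynomial $g(s,\tau)=\sum_j g_j(\tau)s^j$ with $\deg g_j\leq2j$. The lines of $L$ through the point supply at least $k$ distinct roots of every $g_j$, so $g_j=0$ whenever $2j<k$. In other words, $s^{r+1}$ divides $g$, where $r=\lceil k/2\rceil-1$.

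On the other hand, \eqref{e:f} gives the first terms of $g$ in powers of $\tau$:
$$
\begin{aligned}
g&\equiv \tau s\,(A-uB) &&\pmod{\tau^2} &&\text{(type I)},\\
g&\equiv \tau s\,A+\tau^2s\,\bigl((B+xC)-uC\bigr) &&\pmod{\tau^3} &&\text{(type II)},
\end{aligned}
$$
where $x=u+s$ throughout. The coefficient of each power of $\tau$ is divisible by $s^{r+1}$. Hence $(x-u)^r$ divides $F-uG$, where
$$
(F,G)=
\begin{cases}
(A,\,B) & \text{for type I},\\
(A,\,0) & \text{for type II, if } A\neq0,\\
(B+xC,\,C) & \text{for type II, if } A=0.
\end{cases}
$$
In each case $F$ and $G$ do not depend on $u$, are not both zero, and have degree at most $d$. Lemma \ref{l:w} yields $(t-1)(r-1)\leq2d$. Since $2(r-1)\geq k-4$ and $d<\sqrt{6n}$, the proof is complete.
\end{proof}

\end{document}
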